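\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Slow convergence via Harnack's inequality]{Slow convergence in
boundary homogenization via Harnack's inequality and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Aleksanyan on divergence type elliptic
equations with periodic Dirichlet data. The first states that a boundary layer
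in a halfspace can approach its tail more slowly than any prescribed rate. We
derive it from the De Giorgi--Nash--Moser estimates and the uniform boundedness
principle, and remove the structural condition on the coefficients. The second
states that oscillating boundary data in a smooth convex domain can homogenize
arbitrarily slowly. We derive it from the Riemann--Lebesgue lemma and Baire's
theorem. In both cases the boundary data are real analytic.
\end{abstract}

\maketitle

\section{Introduction}

This note is about lower bounds for the speed of convergence in periodic
homogenization of Dirichlet data. Upper bounds are available under arithmetic
or curvature conditions on the boundary, see for instance
\cite{GM-JEMS}, \cite{GM-Acta}, \cite{ASS}, \cite{AKMP}. Aleksanyan \cite{Al}
proved that without such conditions no rate survives, even when all the data
are smooth. Our purpose is to show that this follows quickly from the classical
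theory of scalar elliptic equations.

We begin with the halfspace. Let $d\geq2$. For a unit vector $n\in\R^d$ put
$\Omega_n=\{y\in\R^d:\ y\cdot n>0\}$, and consider the \emph{boundary layer}
problem
\begin{equation}\label{bl}
\begin{cases}
-\nabla\cdot A(y)\nabla v(y)=0, & y\in\Omega_n,\\
v(y)=v_0(y), & y\in\partial\Omega_n,
\end{cases}
\end{equation}
under the following hypotheses.
\begin{itemize}
\item \textbf{(Ellipticity)} $A$ is a real measurable $d\times d$ matrix, and
for some $\mu>0$
\begin{equation}\label{ell}
\zeta\cdot A(y)\zeta\geq\mu|\zeta|^2,\qquad
|A(y)\zeta|\leq\mu^{-1}|\zeta|,\qquad y,\zeta\in\R^d.
\end{equation}
\item \textbf{(Boundary data)} $v_0$ is smooth and $\Z^d$-periodic.
\end{itemize}
In homogenization theory $A$ is also smooth and $\Z^d$-periodic. In that case
$v$ converges as $y\cdot n\to\infty$ to a constant $v^\infty$, the
\emph{boundary layer tail}, and what is known about the speed depends on $n$.

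\medskip
\textbf{Rational directions.} If $n=\xi/|\xi|$ with
$\xi\in\Z^d\setminus\{0\}$, the convergence is exponential \cite{AA}.

\medskip
\textbf{Diophantine directions.} Let $P_{n^\perp}\xi=\xi-(\xi\cdot n)n$. If
$|P_{n^\perp}\xi|\geq\kappa|\xi|^{-l}$ for some $\kappa,l>0$ and all
$\xi\in\Z^d\setminus\{0\}$, the convergence is faster than every power of
$y\cdot n$, by the work of G\'erard-Varet and Masmoudi \cite{GM-JEMS}.

\medskip
\textbf{General irrational directions.} Prange \cite[Theorem 1.2]{Pr} proved
that for every irrational $n$ the problem has a bounded solution, smooth up to
the boundary, which converges to a tail. For the Laplacian in the plane he
showed that any given power rate may fail \cite[Theorem 1.3]{Pr}. Aleksanyan
\cite[Theorem 1.1]{Al} then showed that any given rate whatsoever may fail, for
smooth periodic $A$ satisfying
\begin{equation}\label{struct}
\textstyle\sum_{\beta}\partial_{y_\beta}A^{\gamma\beta}\equiv0
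\qquad\text{for some }1\leq\gamma\leq d.
\end{equation}
His proof inserts a lacunary Fourier series into the asymptotic expansion of
the Poisson kernel obtained in \cite{Pr}. Condition \eqref{struct} serves to
control the correctors in that expansion. We know of no other proof.

\medskip
\noindent We use the following notation and conventions.
\begin{tabbing}
\hspace{1.7cm}\=\kill
$B_r(x)$ \> the open ball of radius $r$ about $x$, with $B_r=B_r(0)$,\\
$\Lip\varphi$ \> the Lipschitz constant of $\varphi$,\\
$c_\xi(g)$ \> the Fourier coefficient of a $\Z^d$-periodic $g$ at $\xi\in\Z^d$,\\
$\B$ \> the Banach space of real continuous $\Z^d$-periodic $g$ with finite norm
\end{tabbing}
$$
\|g\|=\sum_{\xi\in\Z^d}e^{|\xi|}\,|c_\xi(g)| .
$$
Elements of $\B$ are real analytic, and $\sup|g|\leq\|g\|$. A subset of a
complete metric space is \emph{residual} if it contains a countable
intersection of dense open sets. By Baire's theorem such a set is dense.

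\subsection{Main results}

Rates are measured as in \cite{Al}.

\begin{definition}
A \emph{modulus of continuity} is a continuous, strictly decreasing function
$\omega:[0,\infty)\to(0,\infty)$ which tends to $0$ at infinity.
\end{definition}

Problem \eqref{bl} has exactly one bounded solution (Lemma \ref{lem-solve}
below), and our first result concerns this solution.

\begin{theorem}\label{thm-layer}
For every modulus of continuity $\omega$ there is a residual set
$\mathcal N\subset\Ss^{d-1}$ of irrational directions with the following
property. Let $n\in\mathcal N$ and let $A$ satisfy \eqref{ell}. Then for all
$v_0$ in a residual subset of $\B$, and every $\ell\in\R$, there is a sequence
of positive numbers $\lambda_k\nearrow\infty$ such that the bounded solution of
\eqref{bl} satisfies
\begin{equation}\label{slow}
|v(y'+\lambda_kn)-\ell|\geq\omega(\lambda_k)
\end{equation}
for all $k\geq1$ and all $y'\in\partial\Omega_n$ with
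$|y'|\leq\sqrt{\lambda_k}$.
\end{theorem}

\begin{remark}
Let $A$ be smooth and periodic, and let $R>0$. Take $\ell=v^\infty$ and delete
the terms with $\lambda_k<R^2$. Then \eqref{slow} holds for all $k$ and all
$y'\in\partial\Omega_n\cap B_R$. This is \cite[Theorem 1.1]{Al}, now without
assumption \eqref{struct}. As in \cite{Al}, the data $v_0$ and the sequence
$\lambda_k$ depend on $A$. The direction $n$ no longer does.
\end{remark}

The second result is set in a bounded domain. Let $A$ be a real matrix on a
domain $X\subset\R^d$ such that
\begin{itemize}
\item[(A1)] the entries of $A$ belong to $C^\infty(X)$,
\item[(A2)] $\zeta\cdot A(x)\zeta\geq\mu|\zeta|^2$ for some $\mu>0$ and all
$x\in X$, $\zeta\in\R^d$.
\end{itemize}
Given a smooth domain $D\Subset X$, a function $g\in\B$ and $\e>0$, let $u_\e$
solve
\begin{equation}\label{dir}
-\nabla\cdot A(x)\nabla u_\e(x)=0\ \text{ in }D,\qquad
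u_\e(x)=g(x/\e)\ \text{ on }\partial D.
\end{equation}
The homogenized problem has the mean value of $g$ as its boundary data, so its
solution is the constant $u_0=c_0(g)$.

\begin{theorem}\label{thm-domain}
Assume {\normalfont(A1)--(A2)} and let $\omega$ be a modulus of continuity.
There are a bounded convex domain $D\Subset X$ with $C^\infty$ boundary, a
function $g\in\B$, and a strictly decreasing sequence $\e_k\to0$ such that
\begin{itemize}
\item[{\normalfont a)}] for every $D'\Subset D$ we have
$|u_{\e_k}-u_0|\geq\omega(1/\e_k)$ on $D'$ for all large $k$,
\item[{\normalfont b)}] $u_\e\to u_0$ locally uniformly in $D$ as $\e\to0$.
\end{itemize}
\end{theorem}

Choosing a ball for $D'$ and deleting finitely many $\e_k$, we obtain the
second main result of \cite{Al}. The proof given there rests on stationary
phase estimates for a surface whose curvature degenerates, and on Poisson kernel
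bounds that are uniform under rotations. Neither is needed here.

Let us describe the method and what it borrows. Both \cite{Pr} and \cite{Al}
use Fourier modes whose frequency $\xi$ is almost parallel to $n$, and so do
we. On $\partial\Omega_n$ such a mode has the very long wavelength
$L=|P_{n^\perp}\xi|^{-1}$. This scale also governs the analysis of Feldman and
Kim \cite{FK} near rational directions, which like \cite{Fe} relies on the
maximum principle and H\"older estimates. Our main point is that one need not
find the asymptotics of the solution, or even its tail. By Harnack's
inequality, the solution for a single mode changes by a fixed amount between
the heights $\delta L$ and $L$, with $\delta$ independent of $\xi$ and $n$. It
therefore cannot be close to the same constant at both heights.

For Theorem \ref{thm-domain} we keep from \cite{Al} the idea of rotating a
convex domain with one flat face. Homogenization fails when the normal of the
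face is rational and holds when it is irrational; this dichotomy is known, see
Kim, Lee and Shahgholian \cite{KLS}. Baire's theorem converts failure on a dense
set of directions into slow convergence for a generic one. The use of category
to exclude rates of convergence is classical, see for example \cite{dJR} in
ergodic theory.

\section{Preliminaries on solutions in convex sets}\label{sec-prelim}

Let $A$ satisfy \eqref{ell} and let $U\subset\R^d$ be open and convex. By a
\emph{solution in $U$} we mean a function $u\in C(\overline U)$ which lies in
$W^{1,2}(U\cap B_r)$ for every $r$ and satisfies $\nabla\cdot A\nabla u=0$
weakly in $U$. We need three facts from \cite[Chapter 8]{GT}. Their constants
do not depend on $U$, since all convex sets satisfy the same exterior cone
condition. Below $\varphi$ is a Lipschitz function on $\R^d$.

\begin{itemize}
\item[(E1)] \emph{Solvability and maximum principle}
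\cite[Theorems 8.1, 8.3, 8.29]{GT}. If $U$ is bounded, there is exactly one
solution equal to $\varphi$ on $\partial U$, and every solution attains its
maximum and its minimum on $\partial U$.

\smallskip
\item[(E2)] \emph{H\"older estimate} \cite[Theorems 8.22, 8.29]{GT}. There are
$\alpha\in(0,1)$ and $C_0$, depending only on $d$ and $\mu$, such that a
bounded solution equal to $\varphi$ on $\partial U$ satisfies
$$
|u(x)-u(z)|\leq C_0\Big(\frac{|x-z|}{r}\Big)^{\alpha}
\Big(\sup_U|u|+r\Lip\varphi\Big)
$$
whenever $x,z\in\overline U$ and $|x-z|<r$. If $B_r(z)\subset U$, the term
$r\Lip\varphi$ may be omitted.

\smallskip
\item[(E3)] \emph{Harnack's inequality}
\cite[Theorem 8.20, Corollary 8.21]{GT}. For $0<t<1$ there is
$c=c(d,\mu,t)>0$ such that every non-negative solution in $\Omega_n$ satisfies
$u(x)\geq c\,u(z)$ whenever $x,z\in B_2$ and $x\cdot n,\ z\cdot n\geq t$.
\end{itemize}

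For completeness we deduce the well-posedness of \eqref{bl}.

\begin{lem}\label{lem-solve}
For every bounded Lipschitz function $g$ on $\R^d$ there is a unique bounded
solution $v_g$ in $\Omega_n$ equal to $g$ on $\partial\Omega_n$. It depends
linearly on $g$, and $\inf g\leq v_g\leq\sup g$.
\end{lem}

\begin{proof}
The solutions in $\Omega_n\cap B_j$, $j=1,2,\dots$, with boundary values $g$
lie between $\inf g$ and $\sup g$ by (E1). On each set $\Omega_n\cap B_r$ they
are, for $j>2r$, equicontinuous by (E2) and bounded in $W^{1,2}$ by
Caccioppoli's inequality. A subsequence converges to a solution with the stated
bounds. If $w$ is the difference of two bounded solutions with the same data,
(E2) with $z=0$ and $\varphi=0$ gives $|w(x)|\leq C_0(|x|/r)^\alpha\sup|w|$ for
all $r>|x|$, so $w=0$. Linearity follows from uniqueness.
\end{proof}

In particular, for smooth periodic $A$ and $g$ the function $v_g$ is the
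solution considered in \cite{Pr} and \cite{Al}.

\section{Arbitrarily slow convergence in halfspaces}\label{sec-layer}

Theorem \ref{thm-layer} rests on the following estimate for one Fourier mode.

\begin{lem}\label{lem-heights}
There is $\delta=\delta(d,\mu)\in(0,1)$ with the following property. Let
$n\in\Ss^{d-1}$, let $\xi\in\R^d$ be not parallel to $n$, and set
$$
L=|P_{n^\perp}\xi|^{-1},\qquad g(y)=1-\cos(2\pi\xi\cdot y).
$$
Then $v_g(Ln)-v_g(\delta Ln)\geq\delta$.
\end{lem}

\begin{proof}
The vector $\theta=LP_{n^\perp}\xi$ has length one and is orthogonal to $n$.
The function $w(z)=v_g(Lz)$ is a solution in $\Omega_n$ for the matrix
$A(L\,\cdot)$, which satisfies \eqref{ell} with the same $\mu$. We have
$0\leq w\leq2$, and $w(z)=1-\cos(2\pi\theta\cdot z)$ on $\partial\Omega_n$. In
particular $w(0)=0$ and $w(\theta/2)=2$. Applying (E2) at these two points with
$r=1$, we get
$$
w(tn)\leq C_1t^\alpha,\qquad w(\theta/2+tn)\geq2-C_1t^\alpha,\qquad 0<t<1,
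$$
where $C_1=(2+2\pi)C_0$. Fix $t$ with $C_1t^\alpha\leq1$. By (E3),
$$
w(n)\geq c\,w(\theta/2+tn)\geq c=c(d,\mu)>0 .
$$
If $\delta\in(0,1)$ is so small that $C_1\delta^\alpha+\delta\leq c$, then
$w(n)-w(\delta n)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-layer}]
Enlarging $\omega$ strengthens the conclusion, so we may assume that
$\omega(t)\geq1/\log(2+t)$.

\medskip
\noindent\textbf{Step 1. The directions.}
For each $\xi\in\Z^d\setminus\{0\}$ fix $t_\xi\geq|\xi|$ with
$\omega(\sqrt{t_\xi})\leq e^{-2|\xi|}$. For $k\geq1$ the set
$$
\mathcal U_k=\big\{n\in\Ss^{d-1}:\ |P_{n^\perp}\xi|<1/t_\xi
\ \text{ for some }\xi\in\Z^d\text{ with }|\xi|\geq k\big\}
$$
is open. It contains every rational direction, and hence is dense. There are
only countably many rational directions, so the irrational elements of
$\bigcap_k\mathcal U_k$ form a residual set $\mathcal N$. For $n\in\mathcal N$
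there are $\xi_k\in\Z^d$ with $|\xi_k|\geq k$ such that the numbers
$L_k=|P_{n^\perp}\xi_k|^{-1}$ are finite and
\begin{equation}\label{Lk}
L_k\geq k,\qquad \omega(\sqrt{L_k})\leq e^{-2|\xi_k|}.
\end{equation}

\medskip
\noindent\textbf{Step 2. The boundary data.}
Fix $n\in\mathcal N$ and $A$, and let $\delta$ be as in Lemma
\ref{lem-heights}. By Lemma \ref{lem-solve},
$$
T_kg=\frac{v_g(L_kn)-v_g(\delta L_kn)}{\omega(\delta L_k)}
$$
defines a bounded linear functional on $\B$. We test it on
$1-\cos(2\pi\xi_k\cdot y)$, whose norm is at most $2e^{|\xi_k|}$. For large $k$
we have $\delta L_k\geq\sqrt{L_k}$, so Lemma \ref{lem-heights} and \eqref{Lk}
give
$$
\|T_k\|\geq\frac{\delta}{2e^{|\xi_k|}\,\omega(\sqrt{L_k})}
\geq\frac\delta2\,e^{|\xi_k|}\longrightarrow\infty .
$$
By the uniform boundedness principle \cite[Theorem 5.8]{Ru},
$\sup_k|T_kv_0|=\infty$ for all $v_0$ in a residual subset of $\B$.

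\medskip
\noindent\textbf{Step 3. The heights.}
Take such a $v_0$, let $v$ be the corresponding solution, and let $\ell\in\R$.
Since $\omega(L_k)\leq\omega(\delta L_k)$,
$$
|T_kv_0|\leq\frac{|v(L_kn)-\ell|}{\omega(L_k)}
+\frac{|v(\delta L_kn)-\ell|}{\omega(\delta L_k)} .
$$
Hence $\limsup_{t\to\infty}|v(tn)-\ell|/\omega(t)=\infty$, and we can pick
$1<\lambda_k\nearrow\infty$ with
$|v(\lambda_kn)-\ell|\geq2\omega(\lambda_k)$. For $|y'|\leq\sqrt{\lambda_k}$,
the interior form of (E2) in the ball $B_{\lambda_k}(\lambda_kn)$ yields
$$
|v(y'+\lambda_kn)-v(\lambda_kn)|\leq C_0\lambda_k^{-\alpha/2}\|v_0\|.
$$
For large $k$ the right-hand side is at most
$1/\log(2+\lambda_k)\leq\omega(\lambda_k)$. Deleting finitely many terms of the
sequence, we obtain \eqref{slow}.
\end{proof}

\section{Oscillating data in a bounded domain}\label{sec-domain}

In this section we prove Theorem \ref{thm-domain}. Fix a point
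$x_0\in X\cap\Q^d$ and an integer $q\geq1$ with $qx_0\in\Z^d$. We shall work
inside a fixed ball about $x_0$ which is compactly contained in $X$. On this
ball $A$ satisfies \eqref{ell} after decreasing $\mu$, so (E1) and (E2) are
available.

\subsection{A family of model domains}

Let $\psi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and satisfy
$\psi''(t)=e^{-1/(t-1)}$ for $t>1$. For $n\in\Ss^{d-1}$ and a small $\rho>0$
set
$$
\Phi_n(z)=\psi(|z|^2)-z\cdot n,\qquad D_n=\{x_0+\rho z:\ \Phi_n(z)<0\}.
$$
The function $\Phi_n$ is convex, tends to $+\infty$ at infinity, and is
negative on $B_{1/2}(n/2)$. Thus $\nabla\Phi_n\neq0$ where $\Phi_n=0$, and
$D_n$ is a bounded convex domain with $C^\infty$ boundary. The domains $D_n$
are rotations of one another about $x_0$, and we fix $\rho$ so that they all
lie in the ball chosen above. The sets
$$
E_{n,k}=\{x\in D_n:\ \dist(x,\partial D_n)\geq\rho/(2k)\},\qquad k\geq1,
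$$
are non-empty and compact, and they increase to $D_n$.

The boundary of $D_n$ consists of the flat face
$$
\Pi_n=\{x_0+\rho z:\ z\cdot n=0,\ |z|\leq1\}
$$
and a curved part on which $|z|>1$. There the Hessian of $\Phi_n$ is at least
$2\psi'(|z|^2)I>0$, so a supporting hyperplane at a point of the curved part
touches $\overline{D_n}$ at that point only. Consequently, the normal is
parallel to a given non-zero vector at no more than two points of
$\partial D_n\setminus\Pi_n$.

\subsection{Two preliminary results}

Let $u_\e^{n,g}$ be the solution of \eqref{dir} in $D=D_n$. As the coefficients
and the domain are smooth, we have the classical Poisson formula
$$
u_\e^{n,g}(x)=\int_{\partial D_n}p_n(x,y)\,g(y/\e)\,d\sigma(y),
$$
where $p_n$ is continuous and strictly positive on $D_n\times\partial D_n$, and
$p_n(x,\cdot)$ has integral one. (The kernel is a conormal derivative of
Green's function, see \cite[Chapters I and III]{Mi}, and it is positive by
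Hopf's lemma \cite[Lemma 3.4]{GT}.) No bound on $p_n$ will be used. Put
$$
h_n(x)=\int_{\Pi_n}p_n(x,y)\,d\sigma(y)>0,\qquad
s_n(g,\e)=\sum_{\xi\in(\Z^d\cap\R n)\setminus\{0\}}
c_\xi(g)\,e^{2\pi i\xi\cdot x_0/\e}.
$$
The last sum is empty when $n$ is irrational.

\begin{lem}\label{lem-limit}
For every $n\in\Ss^{d-1}$ and $g\in\B$,
$$
u_\e^{n,g}-c_0(g)-s_n(g,\e)\,h_n\longrightarrow0\qquad\text{as }\e\to0,
$$
locally uniformly in $D_n$.
\end{lem}

\begin{proof}
For $\xi\in\Z^d\setminus\{0\}$ let $Z_\xi$ be the closed set of points of
$\partial D_n$ at which the normal is parallel to $\xi$. Near any other
boundary point, $\xi\cdot y$ can be taken as the first coordinate of a chart of
$\partial D_n$. The Riemann--Lebesgue lemma in that coordinate shows that
$$
\int_{\partial D_n\setminus Z_\xi}f(y)\,e^{2\pi i\xi\cdot y/\e}\,d\sigma(y)
\longrightarrow0
$$
for continuous $f$ with compact support in such a chart. By a partition of
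unity and density, the same holds for all
$f\in L^1(\partial D_n\setminus Z_\xi)$, in particular for $f=p_n(x,\cdot)$.

If $\xi\notin\R n$, then $Z_\xi$ is finite. If $\xi\in\R n$, then $Z_\xi$ is
the union of $\Pi_n$ and a finite set, and $\xi\cdot y=\xi\cdot x_0$ on
$\Pi_n$. The integral over $Z_\xi$ is therefore $0$ in the first case and
$e^{2\pi i\xi\cdot x_0/\e}h_n(x)$ in the second. Now expand $g$ in the Poisson
formula. Since $\sum|c_\xi(g)|<\infty$ and all the integrals have modulus at
most one, dominated convergence gives the claim at each $x\in D_n$.

Finally, the functions in the statement are equicontinuous on compact subsets
of $D_n$, by the interior form of (E2), the continuity of $h_n$, and the bound
$|s_n(g,\e)|\leq\|g\|$. So the convergence is locally uniform.
\end{proof}

\begin{lem}\label{lem-cont}
For fixed $\e>0$ and $k\geq1$, the function
$$
m_{k,\e}(n,g)=\min_{E_{n,k}}|u_\e^{n,g}-c_0(g)|
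$$
is continuous on $\Ss^{d-1}\times\B$.
\end{lem}

\begin{proof}
By the maximum principle,
$|m_{k,\e}(n,g)-m_{k,\e}(n,g')|\leq2\|g-g'\|$ for all $n$. It is thus enough to
fix $g$ and vary $n$. Write $u^n=u_\e^{n,g}$, and let $C$ denote constants
independent of the directions. By (E2),
$$
|u^n(x)-u^n(y)|\leq C|x-y|^\alpha,\qquad x,y\in\overline{D_n}.
$$

Let $n'$ be close to $n$, and let $Q$ be the rotation about $x_0$ which turns
$n$ into $n'$ in the plane they span. It maps $D_n$ onto $D_{n'}$ and $E_{n,k}$
onto $E_{n',k}$, and both $Q$ and $Q^{-1}$ move the points of these domains by
at most $C|n-n'|$. A point $y\in\partial(D_n\cap D_{n'})$ lies in both closures
and on one of the two boundaries, say $\partial D_n$. Then
$Qy\in\partial D_{n'}$, so
$$
|u^n(y)-u^{n'}(y)|\leq|g(y/\e)-g(Qy/\e)|+|u^{n'}(Qy)-u^{n'}(y)|
\leq C|n-n'|^\alpha .
$$
By (E1) this bound on $|u^n-u^{n'}|$ holds throughout $D_n\cap D_{n'}$, a set
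which contains $E_{n,k}$ once $|n-n'|$ is small. Using the H\"older bound once
more, we get $|u^n(x)-u^{n'}(Qx)|\leq C|n-n'|^\alpha$ for $x\in E_{n,k}$. Hence
$|m_{k,\e}(n,g)-m_{k,\e}(n',g)|\leq C|n-n'|^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-domain}]
By Lemma \ref{lem-cont}, each of the sets
$$
\mathcal G_k=\big\{(n,g)\in\Ss^{d-1}\times\B:\
m_{k,\e}(n,g)>\omega(1/\e)\ \text{ for some }0<\e<1/k\big\}
$$
is open. To see that it is dense, let $n$ be rational. Since $qx_0\in\Z^d$, for
$\e=1/(qj)$ with $j=1,2,\dots$ we have
$$
s_n(g,\e)=\sum_{\xi\in(\Z^d\cap\R n)\setminus\{0\}}c_\xi(g)=:S_n(g).
$$
The linear functional $S_n$ is not identically zero, so $S_n(g)\neq0$ for a
dense set of $g\in\B$. For these $g$, Lemma \ref{lem-limit} gives
$$
\lim_{j\to\infty}m_{k,1/(qj)}(n,g)=|S_n(g)|\min_{E_{n,k}}h_n>0,
$$
whereas $\omega(qj)\to0$. Thus $(n,g)\in\mathcal G_k$. As rational directions
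are dense in $\Ss^{d-1}$, the set $\mathcal G_k$ is dense.

The pairs $(n,g)$ with irrational $n$ also form a residual set. By Baire's
theorem there is therefore a pair $(n,g)\in\bigcap_k\mathcal G_k$ with $n$
irrational. Put $D=D_n$. Since $s_n(g,\e)=0$, Lemma \ref{lem-limit} is exactly
assertion b). By the definition of $\mathcal G_k$ there are $\e_k\in(0,1/k)$
with $|u_{\e_k}-u_0|>\omega(1/\e_k)$ on $E_{n,k}$. Every $D'\Subset D$ lies in
$E_{n,k}$ for all large $k$, so a) follows on passing to a strictly decreasing
subsequence.
\end{proof}

\subsection{Concluding comments}

Theorem \ref{thm-layer} also holds in the halfspaces $\{y\cdot n>a\}$, with the
same set $\mathcal N$ and with heights measured from the boundary. Indeed, a
translation preserves \eqref{ell} and acts isometrically on $\B$. The data and
the sequence obtained in this way may depend on $a$.

In contrast with \cite{Al}, our arguments show that slow convergence is generic
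but give no formula for the boundary data. They also depend on the maximum
principle and Harnack's inequality, so, like the two theorems of \cite{Al}, the
results are confined to scalar equations.

\end{document}
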